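\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\op}{\overline\partial}
\newcommand{\var}{\varepsilon}
\newcommand{\cyc}{\sum_{\rm cyc}}

\title{\bf Triangles in spaces of plurisubharmonic functions on a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold and $\cE$ the space of
$\omega$--plurisubharmonic functions of full Monge--Amp\`ere mass. Lempert
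measures the distance between $u,v\in\cE$ by a decreasing function $\rho[u,v]$,
the rise. We prove that for this distance every triangle is flat: $\rho[u,v]$,
$\rho[v,w]$, $\rho[u,w]$ are the decreasing rearrangements of three functions
$\xi,\eta,\xi+\eta$, which have a canonical joint distribution. Up to closure
there is no other constraint, so this determines all triangle inequalities for
the rise. Four points need not be flat. We also settle a triangle inequality
that Lempert left open, show that the rise is a continuous function, and extend
the rise and the flatness of triangles to big cohomology classes.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$ and
volume $V=\int_X\omega^n$. We write $\cH$ for the space of smooth K\"ahler
potentials, $\mu_u$ for the non--pluripolar Monge--Amp\`ere measure of an
$\omega$--plurisubharmonic function $u$, and $\cE$ for the space of those $u$
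with $\mu_u(X)=V$. If $\varphi:[0,1]\to\cE$ is the (weak) geodesic between
$u,v\in\cH$, the distribution of the velocity $\dot\varphi(t)$ with respect to
$\mu_{\varphi(t)}$ does not depend on $t$, by work of Berndtsson and Darvas
\cite{Be,Da1}. Its decreasing rearrangement is a function
$\rho[u,v]:(0,V)\to\bR$. The main theorem of Lempert's paper
\cite[Theorems 1.2, 5.1]{L2} says that if $u_j,v_j\in\cH$ decrease to
$u,v\in\cE$, then $\rho[u_j,v_j]$ converges almost everywhere to a decreasing
upper semicontinuous (usc) function that depends only on $u,v$. This limit is
the rise $\rho[u,v]$. Mabuchi's distance and Darvas's distances $d_p$, $d_\chi$
can all be computed from it.

Lempert's theorem attaches a distribution on the line to two points of $\cE$. We
will attach a distribution on the plane to three points, in such a way that the
rises along the three sides are its projections. To state this, let $u\wedge v$
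be the largest $\omega$--plurisubharmonic function below $u$ and $v$, and let
$\xi^\star$ be the decreasing usc rearrangement of a Borel function
$\xi:(0,V)\to\bR$. Let $A$ be the set of $a\in(-\infty,\infty]^3$ with at least
one finite entry. Given $u_1,u_2,u_3\in\cE$, functions $\xi_1,\xi_2,\xi_3$, and
$a\in A$, put
\begin{equation}\label{ua}
u_a=(u_1+a_1)\wedge(u_2+a_2)\wedge(u_3+a_3)\in\cE,\qquad
\xi_a=\min_i\,(\xi_i+a_i),
\end{equation}
where terms with $a_i=\infty$ are omitted.

\begin{thm}\label{main}
Let $u_1,u_2,u_3\in\cE$.

(a) There are Borel functions $\xi_1,\xi_2,\xi_3:(0,V)\to\bR$ such that
\begin{equation}\label{flat}
\rho[u_a,u_b]=(\xi_b-\xi_a)^\star\qquad\text{for all }a,b\in A.
\end{equation}

(b) Condition \eqref{flat} determines the joint distribution
$\pi=\pi[u_1,u_2,u_3]$ of $(\xi_2-\xi_1,\xi_3-\xi_1)$, a measure of mass $V$ on
$\bR^2$.

(c) If $u_i^j\in\cE$ decrease to $u_i$ as $j\to\infty$, then
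$\pi[u_1^j,u_2^j,u_3^j]\to\pi[u_1,u_2,u_3]$ weakly.
\end{thm}

When $u_3=u_2$, part (c) is Lempert's convergence theorem. For three distinct
points $u,v,w\in\cE$, part (a) gives functions $\xi,\eta$ with
\begin{equation}\label{tri}
\rho[u,v]=\xi^\star,\qquad\rho[v,w]=\eta^\star,\qquad
\rho[u,w]=(\xi+\eta)^\star.
\end{equation}
Thus each triangle in $\cE$ has the same sides as some triangle in the vector
space of measurable functions. Nothing more can be said about the sides, at least
by closed conditions, and the same is true of polygons:

\begin{thm}\label{poly}
For decreasing usc functions $f_0,\dots,f_m:(0,V)\to\bR$ the following are
equivalent.

(i) There are $u_0^j,\dots,u_m^j\in\cE$ such that a.e.\
$\rho[u_{i-1}^j,u_i^j]\to f_i$, $1\le i\le m$, and $\rho[u_0^j,u_m^j]\to f_0$ as
$j\to\infty$.

(ii) The same holds with $u_i^j\in\cH$.

(iii) There are Borel functions $\eta_i:(0,V)\to\bR$ such that
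$\eta_i^\star=f_i$, $1\le i\le m$, and $(\eta_1+\dots+\eta_m)^\star=f_0$.
\end{thm}

Condition (iii) involves $(X,\omega)$ only through $V$. Both theorems are
sharp. Theorem \ref{main} is false for four points (Example \ref{four}). The
limits in Theorem \ref{poly} cannot be dispensed with, because the rise turns
out to be always a continuous function (Theorem \ref{cont}). This last fact also
improves the a.e.\ convergence in Lempert's theorem to locally uniform
convergence.

Several triangle inequalities were known before. Lempert proved
\begin{equation}\label{lem}
\int_0^\lambda\rho[u,v]+\int_0^\lambda\rho[v,w]\ge\int_0^\lambda\rho[u,w],
\qquad 0<\lambda<V,
\end{equation}
in \cite[Theorem 5.9]{L2}, using his principle of least action \cite{L1}. Darvas
\cite{Da3} proved the triangle inequality for $\int_0^V\chi(|\rho[u,v]|)$ with
concave weights $\chi$. Darvas, Lu, and Rubinstein \cite{DLR} proved the Lidskii
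type inequality $d_p(u,v)^p+d_p(v,w)^p\le d_p(u,w)^p$ for $u\ge v\ge w$. Each of
these is an elementary consequence of \eqref{tri}, and so are the inequalities
of Weyl and Lidskii in full. Lempert also remarks that he could not prove the
stronger form
\begin{equation}\label{strong}
\int_0^\lambda\big(\rho[u,v]+\rho[v,w]-\rho[u,w]\big)\ge0
\end{equation}
of \eqref{lem}. We will see that \eqref{strong} holds if one of $\rho[u,v]$,
$\rho[v,w]$ is integrable near $0$, and that it can fail when both are equal to
$V/s$.

For torus invariant potentials on a toric manifold, \eqref{tri} is clear from
the Legendre transformation. Reboulet and Witt Nystr\"om \cite{RW} found other
flat subsets, made from filtrations on the section ring of an ample line bundle.
But $\cH$ is negatively curved, and a general triangle lies in no flat. Moreover,
\eqref{tri} is false in the spaces of positive Hermitian matrices that quantize
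$\cH$ (Example \ref{four}), so it is not the limit of a finite dimensional
statement of the same form. Its closest relative is rather Thompson's conjecture,
proved in \cite{K,AMW}, by which triangles of positive matrices have the same
side spectra as triples $B,C,B+C$ of Hermitian matrices. In our setting the role
of Hermitian matrices is played by functions, and functions commute.

The proof rests on the Monge--Amp\`ere energy $E(u_a)$, as a function of
$a\in\bR^3$. This is an analog of the function $\log\det(xB+yC+zD)$ that Speyer
\cite{S} used to study Horn's problem. We show that
$\pa^3E(u_a)/\pa a_1\pa a_2\pa a_3\ge0$; this derivative is the measure $\pi$.
To compute it we replace the envelope $u_a$ by the solution of a nondegenerate
Monge--Amp\`ere equation, following Berman \cite{Bm}.

Contents. Section 2 collects background. The sign of the third derivative is
established in section 3, and Theorems \ref{main}, \ref{poly} are proved in
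sections 4, 5. Section 6 is about triangle inequalities, and section 7 about
continuity. In section 8 we extend the rise, its conservation along geodesics,
and Theorem \ref{main} to big cohomology classes.

\section{Background}

We write $d^c=i(\op-\pa)/2$, so that $dd^c=i\pa\op$, and
$\omega_u=\omega+dd^cu$. Any $\omega$--plurisubharmonic function is the
decreasing limit of functions in $\cH$, see \cite{BK}. If $u,v\in\cE$, then
$u\wedge v\in\cE$ by \cite[Corollary 3.5]{Da2}. If $u_j,v_j$ decrease to $u,v$,
then $u_j\wedge v_j$ decreases to $u\wedge v$, directly from the definition.

Lebesgue measure of $Y\subset(0,V)$ is denoted $|Y|$. The law of a Borel map
$\xi:(0,V)\to\bR^k$ is the image of Lebesgue measure under $\xi$. Every Borel
measure of mass $V$ on $\bR^k$ is such a law. Weak convergence of laws is tested
on bounded continuous functions. For real valued functions the law of $\xi$ and
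the rearrangement $\xi^\star$ determine each other, and $\xi_j^\star\to\xi^\star$
a.e.\ if and only if the laws converge weakly. If the one dimensional marginals
of a sequence of laws converge weakly, then the sequence is tight, and has a
weakly convergent subsequence.

For a function $\xi$ on $X$, let $\xi^{\star u}:(0,V)\to\bR$ be its decreasing
usc rearrangement with respect to $\mu_u$. We will use the following properties
of the rise, \cite[Theorems 5.5, 5.6, 6.1, Lemma 5.10]{L2}.

\begin{thm}[Lempert]\label{L}
Let $u,v\in\cE$ and $c\in\bR$.

(a) If $u_j,v_j\in\cE$ decrease to $u,v$, then $\rho[u_j,v_j]\to\rho[u,v]$ at
all points where $\rho[u,v]$ is continuous.

(b) $\rho[u,v+c]=\rho[u,v]+c$ and $\rho[u,u\wedge v]=\min(0,\rho[u,v])$.

(c) $(v-u)^{\star v}\le\rho[u,v]\le(v-u)^{\star u}$.
\end{thm}

The Monge--Amp\`ere energy of a bounded $u\in\cE$ is
\[
E(u)=\frac1{n+1}\sum_{k=0}^n\int_Xu\,\omega_u^k\wedge\omega^{n-k}.
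\]
It is increasing in $u$ and $E(u+c)=E(u)+cV$, so it is continuous under uniform
convergence. Along smooth paths in $\cH$ we have
$dE(u_t)/dt=\int_X\dot u_t\,d\mu_{u_t}$. For bounded $u,v\in\cE$
\begin{equation}\label{Erho}
E(v)-E(u)=\int_0^V\rho[u,v].
\end{equation}
Indeed, after adding a constant we can assume $u\le v$, and then both sides equal
$d_1(u,v)$, by \cite[Corollary 4.14]{Da1} and \cite[(10.4)]{L2}. Combined with
Theorem \ref{L}b this gives
\begin{equation}\label{Ewedge}
E\big(u\wedge(v+c)\big)-E(u)=\int_0^V\min(0,\rho[u,v]+c),\qquad c\in\bR.
\end{equation}
The right derivative of $\int_0^V\min(0,\zeta+c)$ with respect to $c$ is
$|(\zeta<-c)|$. Hence \eqref{Ewedge} determines $\rho[u,v]$.

\section{A third derivative}

Fix $u_1,u_2,u_3\in\cH$ and $\beta>0$. By the theorem of Aubin and Yau
\cite{A,Y}, for each $a\in\bR^3$ there is a unique
$\varphi=\varphi_{a,\beta}\in\cH$ with
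\begin{equation}\label{MA}
\omega_\varphi^n=\nu_1+\nu_2+\nu_3,\qquad
\nu_i=e^{\beta(\varphi-u_i-a_i)}\,\omega^n.
\end{equation}
Let $\mu=\omega_\varphi^n$, and define the Laplacian $\Delta$ by
$(\Delta h)\mu=n\,dd^ch\wedge\omega_\varphi^{n-1}$. The linearization of
\eqref{MA} is the invertible operator $\Delta-\beta$, so $\varphi$ is a smooth
function on $\bR^3\times X$. We write $\pa_i=\pa/\pa a_i$.

\begin{prop}\label{third}
$\pa_1\pa_2\pa_3E(\varphi_{a,\beta})\ge0$.
\end{prop}

The proof needs an integral inequality. Below, $\cyc$ denotes the sum over the
cyclic permutations of the indices $1,2,3$.

\begin{lem}\label{ibp}
Suppose $h_1,h_2,h_3\in C^\infty(X)$ are nonnegative and $h_1+h_2+h_3=1$. Let
$\alpha_i=dd^ch_i$ and $T=n(n-1)\omega_\varphi^{n-2}$, with $T=0$ if $n=1$. Then
\[
\int_Xh_1\,\alpha_2\wedge\alpha_3\wedge T\ge-\int_X\cyc h_2h_3(\Delta h_1)^2\,\mu.
\]
\end{lem}

\begin{proof}
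We can assume $n\ge2$. Since $\alpha_3=-\alpha_1-\alpha_2$, and
$\int h_1\alpha_1\wedge\alpha_2\wedge T=\int h_2\alpha_1^2\wedge T$ by Stokes'
theorem,
\[
\int_Xh_1\,\alpha_2\wedge\alpha_3\wedge T
=-\int_X(h_2\alpha_1^2+h_1\alpha_2^2)\wedge T.
\]
Put $\gamma=h_1\alpha_2-h_2\alpha_1$. Substituting $h_3=1-h_1-h_2$ and
$\alpha_3=-\alpha_1-\alpha_2$ we find
$\cyc h_2h_3\alpha_1^2=h_2\alpha_1^2+h_1\alpha_2^2-\gamma^2$. Therefore
\begin{equation}\label{split}
\int_Xh_1\,\alpha_2\wedge\alpha_3\wedge T
=-\int_X\cyc h_2h_3\,\alpha_1^2\wedge T-\int_X\gamma^2\wedge T.
\end{equation}
Now
\[
d(h_1d^ch_2-h_2d^ch_1)=\gamma+\sigma+\overline\sigma,\qquad
\sigma=-i\,\pa h_1\wedge\pa h_2.
\]
The square of this exact form integrates to $0$ against $T$. Comparing types,
\[
-\int_X\gamma^2\wedge T=2\int_X\sigma\wedge\overline\sigma\wedge T
=2\int_X(i\pa h_1\wedge\op h_1)\wedge(i\pa h_2\wedge\op h_2)\wedge T\ge0.
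\]
Finally, if $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\alpha_i$ with
respect to $\omega_\varphi$, then
\[
\alpha_i^2\wedge T=\Big(\big(\textstyle\sum_k\lambda_k\big)^2
-\textstyle\sum_k\lambda_k^2\Big)\mu\le(\Delta h_i)^2\mu.
\]
As $h_i\ge0$, the lemma follows from \eqref{split}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{third}]
Let $h_i=\pa_i\varphi$ and $f_i=\nu_i/\mu$, so that $0<f_i<1$ and $\sum f_i=1$.
We have $\pa_j\nu_i=\beta(h_j-\delta_{ij})\nu_i$. Differentiating \eqref{MA},
\begin{equation}\label{lin}
\pa_i\mu=(\Delta h_i)\mu=\beta(h_i\mu-\nu_i),\qquad\text{i.e.,}\qquad
(\beta-\Delta)h_i=\beta f_i.
\end{equation}
By the maximum principle $h_i\ge0$ and $\sum h_i=1$. We use $\alpha_i,T$ as in
Lemma \ref{ibp}, and put $k=\pa_2\pa_3\varphi$. Applying $\pa_3$ to the equation
$n\alpha_2\wedge\omega_\varphi^{n-1}=\beta(h_2\mu-\nu_2)$ gives
\[
(\Delta k)\mu+\alpha_2\wedge\alpha_3\wedge T
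=\beta k\mu+\beta^2h_2(h_3\mu-\nu_3)-\beta^2h_3\nu_2,
\]
or
\begin{equation}\label{k}
(\beta k-\Delta k)\mu=\alpha_2\wedge\alpha_3\wedge T
+\beta^2(h_2f_3+h_3f_2-h_2h_3)\mu.
\end{equation}

By \eqref{lin}, $\pa_1E(\varphi)=\int h_1\mu=\int\nu_1$. Hence
$\pa_2\pa_1E(\varphi)=\beta\int h_2\nu_1$, and
\[
\pa_3\pa_2\pa_1E(\varphi)=\beta\int_Xkf_1\,\mu+\beta^2\int_Xh_2h_3f_1\,\mu.
\]
Since $\Delta$ is self--adjoint, \eqref{lin} shows that the first term on the
right is $\int h_1(\beta k-\Delta k)\mu$. So by \eqref{k}
\[
\pa_1\pa_2\pa_3E(\varphi)=\int_Xh_1\,\alpha_2\wedge\alpha_3\wedge T
+\beta^2\int_X\Big(\cyc h_2h_3f_1-h_1h_2h_3\Big)\mu.
\]
We estimate the first integral by Lemma \ref{ibp}. In view of \eqref{lin} and
$\sum h_i=\sum f_i=1$,
\[
\beta^{-2}\cyc h_2h_3(\Delta h_1)^2=\cyc h_2h_3(h_1^2-2h_1f_1+f_1^2)
=\cyc h_2h_3f_1^2-h_1h_2h_3.
\]
The terms $h_1h_2h_3$ cancel, and we are left with
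\[
\pa_1\pa_2\pa_3E(\varphi)\ge\beta^2\int_X\cyc h_2h_3f_1(1-f_1)\,\mu\ge0.\qedhere
\]
\end{proof}

\section{Triangles in $\cH$ and in $\cE$}

We continue with $u_1,u_2,u_3\in\cH$ and let $\beta\to\infty$. The next lemma is
a variant of Berman's theorem in \cite{Bm}; we include the short proof.

\begin{lem}\label{zero}
For each $a\in\bR^3$, $\varphi_{a,\beta}\to u_a$ uniformly on $X$ as
$\beta\to\infty$.
\end{lem}

\begin{proof}
Write $\varphi=\varphi_{a,\beta}$. At a maximum point of $\varphi-u_i$ we have
$\nu_i\le\omega_\varphi^n\le\omega_{u_i}^n$. Hence $\varphi\le u_i+a_i+C/\beta$
on $X$, with $C$ independent of $\beta$ and $i$, and so $\varphi\le u_a+C/\beta$.

Let $\var>0$. Decrease to $u_a$ by functions in $\cH$. Since $\min_i(u_i+a_i)$
is continuous, Dini's theorem provides $\psi\in\cH$ with
$u_a-\var\le\psi\le\min_i(u_i+a_i)$. At a minimum point of $\varphi-\psi$
\[
\omega_\psi^n\le\omega_\varphi^n\le3e^{\beta(\varphi-\psi)}\omega^n.
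\]
Thus $\varphi\ge\psi-C_\psi/\beta\ge u_a-\var-C_\psi/\beta$ on $X$.
\end{proof}

\begin{prop}\label{energy}
If $u_1,u_2,u_3\in\cH$, there are bounded Borel functions $\xi_1=0$,
$\xi_2,\xi_3$ on $(0,V)$ such that
\begin{equation}\label{G}
E(u_a)=E(u_1)+\int_0^V\xi_a,\qquad a\in A.
\end{equation}
\end{prop}

\begin{proof}
Let $G(a)=E(u_a)$, $a\in\bR^3$. The functions $a\mapsto E(\varphi_{a,\beta})$
have partial derivatives in $[0,V]$, so by Lemma \ref{zero} they converge to $G$
locally uniformly. Therefore $G$ is Lipschitz, and Proposition \ref{third} gives
$\pa_1\pa_2\pa_3G\ge0$ in the sense of distributions.

Since $G(a_1+c,a_2+c,a_3+c)=G(a)+cV$, we can write $\pa_1G=M(s,t)$, where
$s=a_1-a_2$, $t=a_1-a_3$, and $M\in L^\infty(\bR^2)$. Then $\pi=\pa_s\pa_tM$ is a
nonnegative distribution on $\bR^2$, hence a measure.

Let $C=\max_{i,l}\sup_X|u_i-u_l|$. In a region $a_i-a_l>C$ the envelope $u_a$
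does not depend on $a_i$. Consequently $M=0$ where $s>C$ and where $t>C$;
$\pa_sM=0$ where $s<-C$; $\pa_tM=0$ where $t<-C$; and $M=V$ where both $s,t<-C$.
In particular, $\pi$ is supported in $[-C,C]^2$. The function
\[
N(s,t)=M(s,t)-\pi\big((s,\infty)\times(t,\infty)\big)
\]
satisfies $\pa_s\pa_tN=0$. As $N$ vanishes for $s>C$, we get $\pa_tN=0$; as it
vanishes for $t>C$, we get $N=0$. Taking $s,t<-C$ shows that $\pi$ has mass $V$.

Choose $(\xi_2,\xi_3)$ with law $\pi$ and values in $[-C,C]^2$. Both sides of
\eqref{G} are Lipschitz functions of $a\in\bR^3$. Their derivatives with respect
to $a_1$ are a.e.\ equal to $\pi\big((s,\infty)\times(t,\infty)\big)$, and both
sides equal $E(u_1)+a_1V$ when $a_1<\min(a_2,a_3)-C$. This proves \eqref{G} on
$\bR^3$. An infinite entry of $a\in A$ can be replaced by a large finite one
without changing either side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
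We start with (b). If \eqref{flat} holds, then taking $a=(0,\infty,\infty)$ and
$b=(\infty,-s,-t)$ we obtain
\begin{equation}\label{pi}
\pi\big((s,\infty)\times(t,\infty)\big)
=\big|\big(\rho[u_1,(u_2-s)\wedge(u_3-t)]>0\big)\big|,
\end{equation}
and this determines $\pi$.

Next suppose $u_i\in\cH$, and take $\xi_i$ from Proposition \ref{energy}. Given
$a,b\in A$ and $c\in\bR$, let $e\in A$ have entries $e_i=\min(a_i,b_i+c)$. Then
\begin{equation}\label{e}
u_e=u_a\wedge(u_b+c),\qquad\xi_e=\xi_a+\min(0,\xi_b-\xi_a+c).
\end{equation}
By \eqref{Ewedge} and \eqref{G}
\[
\int_0^V\min(0,\rho[u_a,u_b]+c)=E(u_e)-E(u_a)=\int_0^V\min(0,\xi_b-\xi_a+c).
\]
Since $c$ is arbitrary, \eqref{flat} follows.

Finally, let $u_i^j\in\cE$ decrease to $u_i\in\cE$, and suppose (a) holds for
each triple $u_1^j,u_2^j,u_3^j$, with law $\pi_j$. The marginals of $\pi_j$ are
the laws of $\rho[u_1^j,u_2^j]$ and $\rho[u_1^j,u_3^j]$, which converge by
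Theorem \ref{L}a. So the sequence $\pi_j$ is tight. Let $\pi$ be a weak limit of
a subsequence, and let $(\xi_2,\xi_3)$ have law $\pi$, $\xi_1=0$. Because
$\xi_b-\xi_a$ is a continuous function of $(\xi_2-\xi_1,\xi_3-\xi_1)$, along the
subsequence $\rho[u_a^j,u_b^j]\to(\xi_b-\xi_a)^\star$ a.e. But $u_a^j,u_b^j$
decrease to $u_a,u_b$, so the limit is also $\rho[u_a,u_b]$. Hence \eqref{flat}
holds for $u_1,u_2,u_3$, and by (b) the whole sequence $\pi_j$ converges to
$\pi$. Choosing $u_i^j\in\cH$ proves (a) in general, and then the same argument
proves (c).
\end{proof}

\section{Polygons}

Any finite flat configuration can be approximated in $\cH$, whatever the
manifold:

\begin{lem}\label{approx}
Given Borel functions $\xi_0,\dots,\xi_m:(0,V)\to\bR$, there are
$u_0^j,\dots,u_m^j\in\cH$ such that $\rho[u_i^j,u_l^j]\to(\xi_l-\xi_i)^\star$
a.e.\ as $j\to\infty$, for all $i,l$.
\end{lem}

\begin{proof}
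Weak convergence of laws is metrizable, so we can assume that
$(\xi_0,\dots,\xi_m)$ takes finitely many values $(c_0^p,\dots,c_m^p)$, on sets
of measure $m_p>0$, $1\le p\le N$. Choose points $z_p\in X$ and coordinate balls
$B_p$ centered at them, with disjoint closures. Let $\ell$ be a function that is
smooth and satisfies $\omega+dd^c\ell>0$ off the $z_p$, and tends to $-\infty$ at
each $z_p$. A small multiple of a sum of cut off logarithms will do.

Let $0<\delta<1$ and let $C$ be large. Define $\chi_i$ on $B_p$ as the
regularized maximum of $\ell$ and the constant $c_i^p/\delta-C$, and as $\ell$
outside the balls. Then $\chi_i\in\cH$, and $\chi_i=c_i^p/\delta-C$ on a
neighborhood $U_p\subset B_p$ of $z_p$, which we take independent of $i$. By
Yau's theorem there is $\psi\in\cH$ with $\mu_\psi(U_p)\ge(1-\delta)m_p$ for all
$p$. The functions $u_i=(1-\delta)\psi+\delta\chi_i\in\cH$ satisfy
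\[
\mu_{u_i}(U_p)\ge(1-\delta)^{n+1}m_p,\qquad
u_l-u_i=c_l^p-c_i^p\quad\text{on }U_p.
\]
As $\sum m_p=V$, both $(u_l-u_i)^{\star u_i}$ and $(u_l-u_i)^{\star u_l}$ tend
a.e.\ to $(\xi_l-\xi_i)^\star$ when $\delta\to0$. By Theorem \ref{L}c so does
$\rho[u_i,u_l]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Lemma \ref{approx}, with $\xi_0=0$ and $\xi_i=\eta_1+\dots+\eta_i$, gives
(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

For (i)$\Rightarrow$(iii) we first show that the sides of any polygon
$u_0,\dots,u_m\in\cE$ satisfy (iii). This is trivial for $m=1$. Suppose
$\eta_1,\dots,\eta_{m-1}$ work for $u_0,\dots,u_{m-1}$, and apply \eqref{tri} to
$u_0,u_{m-1},u_m$ to obtain $\xi,\eta$. Both $\eta_1+\dots+\eta_{m-1}$ and $\xi$
have the law of $\rho[u_0,u_{m-1}]$. Disintegrate the laws of
$(\eta_1,\dots,\eta_{m-1})$ and of $\eta$ over this common law, and take the
product of the conditional measures. We obtain a measure on $\bR^m$, and any map
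$(\eta_1,\dots,\eta_m)$ with this law works for $u_0,\dots,u_m$.

In the situation of (i) we thus have a sequence of laws on $\bR^m$ whose
marginals converge. A weak limit of a subsequence gives (iii).
\end{proof}

For $m\ge3$ this proof says nothing about the diagonals that do not issue from
$u_0$. In general they cannot all be matched.

\begin{example}\label{four}
Let $X=\bP^1$ with $\omega=dd^c\log|z|^2$, $z\in\bC^2\setminus\{0\}$. A positive
Hermitian $2\times2$ matrix $H$ of determinant $1$ defines
$u_H=\log(\langle Hz,z\rangle/|z|^2)\in\cH$. If $B$ is Hermitian with eigenvalues
$\pm\lambda$, then $t\mapsto u_{\exp tB}$ is a geodesic. Its initial velocity
$\langle Bz,z\rangle/|z|^2$ is uniformly distributed on $[-\lambda,\lambda]$. By
$\mathrm{SL}_2(\bC)$ invariance, $\rho[u_H,u_K]$ is uniformly distributed on
$[-\lambda,\lambda]$ when $H^{-1}K$ has eigenvalues $e^{\pm\lambda}$. Its $L^2$
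norm is therefore a fixed multiple of $\lambda=\lambda(H,K)\ge0$. Take
\[
B=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
C=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\lambda(I,e^{\pm B})=\lambda(I,e^C)=1$, $\lambda(e^B,e^{-B})=2$, and
$\lambda(e^{\pm B},e^C)=\lambda_0$, where $\cosh\lambda_0=\cosh^21$, so
$\lambda_0=1.51\ldots$. If the rises between the four corresponding potentials
were all of the form $(\xi_l-\xi_i)^\star$, the parallelogram law in $L^2(0,V)$
would force $\lambda_0=\sqrt2$. Hence Theorem \ref{main} fails for four points.
Pulling back to $\bP^1\times Y$ gives examples in every dimension.

The same matrices show that \eqref{tri} fails if the rise is replaced by the
logarithms of the eigenvalues of $H^{-1}K$. For the triangle $e^B,I,e^C$ these
are $\pm1$, $\pm1$, and $\pm\lambda_0$, and $\lambda_0$ is not an integer.
\end{example}

\section{Triangle inequalities}

\begin{thm}\label{ineq}
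Let $u,v,w\in\cE$, and $f=\rho[u,v]$, $g=\rho[v,w]$, $h=\rho[u,w]$.

(a) If $\chi_1,\chi_2,\chi_3:\bR\to[0,\infty]$ are Borel functions and
$\chi_3(x+y)\le\chi_1(x)+\chi_2(y)$ for all $x,y$, then
\[
\int_0^V\chi_3(h)\le\int_0^V\chi_1(f)+\int_0^V\chi_2(g).
\]

(b) $h(s+t)\le f(s)+g(t)$ if $s,t>0$ and $s+t<V$.

(c) $\int_0^V(h-f-c)_+\le\int_0^V(g-c)_+$ for all $c\in\bR$. If $g$ is integrable
near $0$, then $\int_Y(h-f)\le\int_0^{|Y|}g$ for all Borel sets $Y$ with
$0<|Y|<V$.

(d) If $f$ or $g$ is integrable near $0$ and $0<\lambda<V$, then the negative
part of $f+g-h$ is integrable on $(0,\lambda)$, and \eqref{strong} holds.
\end{thm}

Parts (b) and (c) are the inequalities of Weyl and Lidskii. By (a),
$\int_0^V\chi(\rho[u,v])$ satisfies the triangle inequality for every subadditive
Borel function $\chi\ge0$, with no assumption of convexity, concavity, or
monotonicity. Testing on constants $u,v,w$ shows that subadditivity is also
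necessary.

\begin{proof}
Take $\xi,\eta$ from \eqref{tri}. Part (a) follows by integrating
$\chi_3(\xi+\eta)\le\chi_1(\xi)+\chi_2(\eta)$. Part (b) is the classical
inequality $(\xi+\eta)^\star(s+t)\le\xi^\star(s)+\eta^\star(t)$, see
\cite[Lemma 2.2]{L2}.

For $\tau\in\bR$ the sets $(h-c>\tau)$ and $(f>\tau)$ are initial segments of
$(0,V)$. Therefore
\[
|(f\le\tau<h-c)|=\big(|(\xi+\eta-c>\tau)|-|(\xi>\tau)|\big)_+
\le|(\xi\le\tau<\xi+\eta-c)|.
\]
Integration in $\tau$ gives the first inequality in (c). With $c=g(|Y|)$ it
implies
\[
\int_Y(h-f-c)\le\int_0^V(g-c)_+=\int_0^{|Y|}(g-c),
\]
which is the second.

Since \eqref{tri} is symmetric in $\xi,\eta$, in (d) we can assume that $g$ is
integrable near $0$. With $c=g(\lambda)$ we have $(h-f-g)_+\le(h-f-c)_+$ on
$(0,\lambda)$, and the latter function is integrable. Now apply (c) with
$Y=(0,\lambda)$.
\end{proof}

Without integrability \eqref{strong} is false, already for the tail $1/s$.

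\begin{example}
Let $X=\bP^1=\bC\cup\{\infty\}$ and $\omega=dd^c\log(1+|z|^2)$. For a convex
function $\gamma:(0,1)\to\bR$ put
\[
u_\gamma(z)=\sup_{0<p<1}\big(p\log|z|^2-p\log p-(1-p)\log(1-p)-\gamma(p)\big)
-\log(1+|z|^2).
\]
This is an $\omega$--subharmonic function, locally bounded on
$\bC\setminus\{0\}$. Its Lelong numbers at $0$ and $\infty$ vanish, because $p$
can be arbitrarily close to $0$ and to $1$. Thus $u_\gamma\in\cE$.

If $\gamma,\gamma'$ are smooth on $[0,1]$, then
$t\mapsto u_{(1-t)\gamma+t\gamma'}$ is a geodesic in $\cH$, see \cite{Gn}. Its
initial velocity at $z$ is $\gamma-\gamma'$ evaluated at the maximizing $p$, and
this $p$ is uniformly distributed with respect to $\mu_{u_\gamma}$. So
$\rho[u_\gamma,u_{\gamma'}]$ is the decreasing rearrangement of
$s\mapsto(\gamma-\gamma')(s/V)$.

Let $u,v,w$ correspond to $\gamma=1/p+1/(1-p)$, $\gamma=1/p$, and $\gamma=0$.
Replacing $1/p$ and $1/(1-p)$ by $1/(p+\var)$ and $1/(1-p+\var)$ gives potentials
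in $\cH$ that decrease to $u,v,w$ as $\var\to0$. By Theorem \ref{L}a
\[
\rho[u,v](s)=\rho[v,w](s)=\frac Vs,\qquad
\rho[u,w](s)=\frac{2V}s+\frac{2V}{2V-s}.
\]
The integrand in \eqref{strong} is $-2V/(2V-s)$, which is bounded and less than
$-1$. Hence \eqref{strong} fails for every $\lambda$.
\end{example}

\section{Continuity of the rise}

\begin{thm}\label{cont}
If $u,v\in\cE$, then $\rho[u,v]$ is continuous on $(0,V)$. If $u_j,v_j\in\cE$
decrease to $u,v$, then $\rho[u_j,v_j]\to\rho[u,v]$ locally uniformly.
\end{thm}

We will use three facts about $\varphi,\psi\in\cE$. The measure
$\mu_{\varphi\wedge\psi}$ is carried by
$(\varphi\wedge\psi=\varphi)\cup(\varphi\wedge\psi=\psi)$
\cite[Theorem 2.7]{DDL3}. If $\varphi\le\psi$, then $\mu_\varphi\le\mu_\psi$ on
the set $(\varphi=\psi)$ \cite[Lemma 2.9]{DDL3}. If $\mu_\varphi=\mu_\psi$, then
$\varphi-\psi$ is constant \cite{Di}.

\begin{proof}
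Suppose $\zeta=\rho[u,v]$ jumps at $m\in(0,V)$. Then there are $\tau_0<\tau_1$
such that $\zeta\ge\tau_1$ on $(0,m)$ and $\zeta\le\tau_0$ on $(m,V)$. Put
$w_t=u\wedge(v-t)$. By Theorem \ref{main}, $\rho[w_{t'},w_t]$ is the
rearrangement of $\min(0,\zeta-t)-\min(0,\zeta-t')$. So if
$\tau_0\le t<t'\le\tau_1$,
\begin{equation}\label{two}
\rho[w_{t'},w_t]=t'-t\ \text{ on }(0,V-m),\qquad
\rho[w_{t'},w_t]=0\ \text{ on }(V-m,V).
\end{equation}

For $\tau_0<t<\tau_1$ let $\mu_t=\mu_{w_t}$, $Y_t=(w_t=u)$, and $Z_t=(w_t=v-t)$.
Here we disregard the pluripolar set where $u\wedge v=-\infty$. Note that $w_t$
decreases in $t$ and is $\le u$, while $w_t+t$ increases and is $\le v$. Hence
$w_{\tau_0}-w_t=0$ on $Y_t$, and $w_t-w_{\tau_1}=\tau_1-t$ on $Z_t$. Theorem
\ref{L}c gives
\[
\rho[w_t,w_{\tau_0}]\le(w_{\tau_0}-w_t)^{\star w_t},\qquad
(w_t-w_{\tau_1})^{\star w_t}\le\rho[w_{\tau_1},w_t].
\]
In view of \eqref{two}, these imply $\mu_t(Y_t)\le m$ and $\mu_t(Z_t)\le V-m$.
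But $\mu_t$ has mass $V$ and is carried by $Y_t\cup Z_t$. So both inequalities
are equalities, and $\mu_t=1_{Y_t}\mu_t+1_{Z_t}\mu_t$.

Let $\tau_0<t<t'<\tau_1$. We have $w_{t'}\le w_t$ with equality on
$Y_{t'}\subset Y_t$, and $w_t+t\le w_{t'}+t'$ with equality on
$Z_t\subset Z_{t'}$. Therefore
\[
1_{Y_{t'}}\mu_{t'}\le1_{Y_t}\mu_t,\qquad1_{Z_t}\mu_t\le1_{Z_{t'}}\mu_{t'}.
\]
In each inequality the two sides have the same mass, and so are equal. Thus
$\mu_t=\mu_{t'}$, and $w_t-w_{t'}$ is constant. Then $\rho[w_{t'},w_t]$ is
constant too, which contradicts \eqref{two}.

The second claim follows from Theorem \ref{L}a, since monotone functions that
converge pointwise to a continuous function converge locally uniformly.
\end{proof}

We do not determine which continuous functions $f_i$ in Theorem \ref{poly} are
attained exactly.

\section{Big classes}

In this section $\theta$ is a smooth closed real $(1,1)$ form on $X$ whose class
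is big, $V$ is the volume of the class, and $\cE(\theta)$ is the space of
$\theta$--plurisubharmonic functions of non--pluripolar mass $V$, see
\cite{BEGZ}. Envelopes and geodesics are formed with $\theta$ in place of
$\omega$, and $V_\theta$ is the largest nonpositive $\theta$--plurisubharmonic
function. Gupta \cite{Gu} constructed the metrics $d_p$ in this setting by
approximating with K\"ahler classes on modifications, and we will approximate in
the same spirit.

If $\varphi,\psi$ are $\theta$--plurisubharmonic and $\varphi-\psi$ is bounded,
let
\[
E(\varphi,\psi)=\frac1{n+1}\sum_{k=0}^n\int_X(\varphi-\psi)\,
\theta_\varphi^k\wedge\theta_\psi^{n-k},
\]
with non--pluripolar products. For a K\"ahler form and bounded potentials this is
$E(\varphi)-E(\psi)$.

\begin{thm}\label{big}
(a) For $u,v\in\cE(\theta)$ there is a unique decreasing usc function
$\rho[u,v]:(0,V)\to\bR$ such that
\begin{equation}\label{def}
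E\big(u\wedge(v+c),u\wedge v\big)
=\int_0^V\big(\min(0,\rho[u,v]+c)-\min(0,\rho[u,v])\big),\qquad c\in\bR.
\end{equation}
If $\theta$ is a K\"ahler form, it is Lempert's rise.

(b) Theorem \ref{main} holds in $\cE(\theta)$, and hence so does Theorem
\ref{ineq}.

(c) If $\varphi:[0,1]\to\cE(\theta)$ is the geodesic between $u$ and $v$, then
$\rho[\varphi(s),\varphi(t)]=(t-s)\rho[u,v]$ for $0\le s<t\le1$.
\end{thm}

We need the following known results.

(B1) If $u,v\in\cE(\theta)$, then $u\wedge v\in\cE(\theta)$, and $u\wedge(v+T)$
increases to $u$ a.e., hence in capacity, as $T\to\infty$ \cite{DDL1}.

(B2) Suppose $\theta$--plurisubharmonic $\varphi_j,\psi_j$ converge in capacity
to $\varphi,\psi\in\cE(\theta)$, and $\varphi_j-\psi_j$ are uniformly bounded.
Then $E(\varphi_j,\psi_j)\to E(\varphi,\psi)$. This is \cite[Theorem 2.6]{DDL3},
applied to each summand. Its hypothesis on masses holds because mixed products
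have mass $\le V$, with equality on $\cE(\theta)$ \cite[Chapter 3]{DDL3}.

(B3) For $0<\var<1$ there are a modification $p:Y\to X$, a K\"ahler form
$\omega'$ and an effective real divisor $D$ on $Y$, and a
$\theta$--plurisubharmonic $\psi$, such that
$p^*\theta+dd^c(\psi\circ p)=\omega'+[D]$ and
$\int_X\theta_\psi^n=\int_Y\omega'^n>(1-\var^n)V$ \cite[Theorem 1.4]{Bo}. By
\cite[Lemma 4.3]{DDL2} this bound on the mass implies that there is a
$\theta$--plurisubharmonic $\eta$ with $\sup\eta=0$ and
$(1-\var)V_\theta+\var\eta\le\psi+\text{const}$.

Let $\ell_a(x,y)=\min(a_1,a_2+x,a_3+y)$. We call a triple of
$\theta$--plurisubharmonic functions $u_1,u_2,u_3$ flat if
$u_1\wedge u_2\wedge u_3\not\equiv-\infty$ and there is a finite measure $\pi$ on
$\bR^2$ such that
\begin{equation}\label{bflat}
E(u_a,u_b)=\int_{\bR^2}(\ell_a-\ell_b)\,d\pi,\qquad a,b\in\bR^3.
\end{equation}
Both $|u_a-u_b|$ and $|\ell_a-\ell_b|$ are at most $\max|a_i-b_i|$. The right
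derivative of \eqref{bflat} in $a_1$ is $\pi(x>a_1-a_2,\ y>a_1-a_3)$, so $\pi$ is
unique. Taking $a=b+(1,1,1)$ shows that its mass is $\int_X\theta_{u_b}^n$.

\begin{lem}\label{closed}
Let $u_1,u_2,u_3\in\cE(\theta)$. Suppose $u_1^j,u_2^j,u_3^j$ are flat triples,
with measures $\pi_j$, and $u_a^j\to u_a$ in capacity for each $a\in\bR^3$. Then
$u_1,u_2,u_3$ is flat, and its measure is the weak limit of $\pi_j$.
\end{lem}

\begin{proof}
By (B1), (B2) we have $\int(\ell_a-\ell_b)\,d\pi_j\to E(u_a,u_b)$. In particular,
the masses of $\pi_j$ tend to $V$, and it remains to prove tightness. Let $a(T)$
be one of $(0,T,T)$, $(T,0,T)$, $(T,T,0)$. The function
$\ell_{a(T+1)}-\ell_{a(T)}$ is nonnegative, and in the three cases it equals $1$
on the set
\[
S_T=\big(\min(x,y)\le-T-1\big),\qquad S_T=(x\ge T+1),\qquad S_T=(y\ge T+1),
\]
respectively. Hence $\limsup_j\pi_j(S_T)\le E(u_{a(T+1)},u_{a(T)})$. As
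$T\to\infty$, $u_{a(T)}$ tends in capacity to one of the $u_i$ by (B1). So this
bound tends to $E(u_i,u_i)=0$ by (B2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
We show that all triples in $\cE(\theta)$ are flat. Assume first that
$u_i\ge V_\theta-C$ for some constant $C$, and take the data of (B3). The formula
$(\iota w)\circ p=w+\psi\circ p$ defines an order preserving bijection $\iota$
from $\omega'$--plurisubharmonic functions on $Y$ to those
$\theta$--plurisubharmonic functions that are $\le\psi+\text{const}$. It
preserves $\wedge$. It also preserves $E(\cdot,\cdot)$, because non--pluripolar
products do not charge analytic sets.

Let $w_i$ be the largest $\omega'$--plurisubharmonic function with
$\iota w_i\le u_i$, and put $u_i^\var=\iota w_i$. The $w_i$ are bounded, since
$u_i\ge\psi-\text{const}$. By Theorem \ref{main} and \eqref{Erho} on
$(Y,\omega')$, the triple $u_1^\var,u_2^\var,u_3^\var$ is flat. The function
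$(1-\var)u_i+\var(\eta-C)$ is $\le u_i$, and by (B3) it is in the range of
$\iota$. Therefore
\begin{equation}\label{sand}
(1-\var)u_i+\var(\eta-C)\le u_i^\var\le u_i,
\end{equation}
and consequently $(1-\var)u_a+\var(\eta-C+\min_ia_i)\le u_a^\var\le u_a$. Although
$\eta$ depends on $\var$, the capacity of $(\eta<-t)$ is $O(1/t)$ uniformly,
because $\sup\eta=0$. So $u_a^\var\to u_a$ in capacity as $\var\to0$, and
$u_1,u_2,u_3$ is flat by Lemma \ref{closed}. A general triple in $\cE(\theta)$ is
the decreasing limit of the triples $\max(u_i,V_\theta-j)$, and is flat by the
same lemma.

Let $\xi_1=0$, and let $(\xi_2,\xi_3)$ have the law $\pi$ of \eqref{bflat}. By
(B1), (B2), and dominated convergence, $E(u_a,u_b)=\int_0^V(\xi_a-\xi_b)$ holds
for all $a,b\in A$ that have their infinite entries in the same places. In view
of \eqref{e}, for any $a,b\in A$ the function $(\xi_b-\xi_a)^\star$ then
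satisfies \eqref{def} for the pair $u_a,u_b$. Differentiating in $c$ shows that
\eqref{def} has at most one decreasing usc solution. This proves existence and
uniqueness in (a), as well as \eqref{flat}. Part (b) of Theorem \ref{main}
follows from \eqref{pi}, and part (c) from Lemma \ref{closed}. If $\theta$ is
K\"ahler, the new rise agrees with Lempert's on bounded potentials by
\eqref{Ewedge}. They agree on all of $\cE$ since both are continuous along
decreasing sequences.

It remains to prove (c). Suppose first that $u=u_1$ and $v=u_2$ are
$\ge V_\theta-C$. Let $\varphi^\var$ be the image under $\iota$ of the geodesic
between $w_1$ and $w_2$. It is a subgeodesic, so $\varphi^\var\le\varphi$. The
path $(1-\var)\varphi+\var(\eta-C)$ is the image of a subgeodesic on $Y$, and by
\eqref{sand} this subgeodesic lies below the geodesic between $w_1$ and $w_2$.
Thus \eqref{sand} holds with $u_i,u_i^\var$ replaced by
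$\varphi(t),\varphi^\var(t)$. As before, Lemma \ref{closed} applies to the
triples $\varphi^\var(s),\varphi^\var(t),\varphi^\var(t)$. The identity in (c)
holds on $(Y,\omega')$ by \cite[Theorem 1.2]{L2}, and so passes to the limit.
For general $u,v$, the geodesics between $\max(u,V_\theta-j)$ and
$\max(v,V_\theta-j)$ decrease to $\varphi$. Indeed, their limit is a subgeodesic
that is $\ge\varphi$, and by convexity it is $\le(1-t)u+tv$. Since
$\varphi(t)\ge u\wedge v$ is in $\cE(\theta)$, one more application of Lemma
\ref{closed} completes the proof.
\end{proof}

\end{document}
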